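\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\BD}{\mathbb D}
\newcommand{\BT}{\mathbb T}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\rr}{{r\times r}}
\newcommand{\wh}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short proof of Yakubovich's theorem\\
on vector semi-Fredholm Toeplitz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a bounded continuous matrix function on the real line.
Yakubovich proved that if the Toeplitz operator with symbol $G$ is
semi-Fredholm, then $\arg\det G$ is the sum of a BMO function and a
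continuous monotone function. We give a short proof that works directly
with $G$. It uses an orthogonal decomposition in Hilbert space and basic
facts about scalar Hardy spaces. No smoothing of the symbol, spectral
factorization or Nehari theorem is needed.
\end{abstract}

\section{Introduction and main result}

We write $\BC_+$ for the upper half-plane, $\BD$ for the unit disc and
$\BT$ for the unit circle. Functions in the Hardy spaces $H^p=H^p(\BC_+)$
and $H^p(\BD)$ are identified with their boundary values, and $C^b$ is the
space of bounded continuous functions on $\BR$. The subscripts $r$ and
$\rr$ indicate columns and square matrices with entries in a given space.
For a square matrix $A$, we put $\Re A=(A+A^*)/2$.

A symbol $G\in L^\infty_\rr(\BR)$ defines the Toeplitz operator
\[
T_Gf=P_+(Gf),\qquad f\in H^2_r,
\]
where $P_+$ projects $L^2_r$ orthogonally onto $H^2_r$. An operator with
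closed range belongs to $\Phi_+$ if its kernel is finite dimensional, and
to $\Phi_-$ if its cokernel is. The operators in $\Phi_+\cup\Phi_-$ are the
semi-Fredholm ones, and those in $\Phi=\Phi_+\cap\Phi_-$ are the Fredholm
ones.

A real locally integrable function $b$ on $\BR$ is in $\BMO_\BR$ if
\begin{equation}\label{bmo}
\|b\|_*=\sup_J\frac1{|J|^2}\int_J\int_J|b(x)-b(t)|\,dx\,dt<\infty,
\end{equation}
where $J$ runs over bounded intervals. This seminorm lies between the usual
one and twice the usual one. Following \cite{Y}, we denote by
$\BMO^\pm_\BR$ the set of functions $b\pm v$, where $b\in\BMO_\BR$ and $v$
is continuous and nondecreasing. If $G$ is continuous and $\det G$ has no
zeros, $\arg\det G$ means any continuous branch of the argument.

Our aim is to prove the main theorem of \cite{Y}.

\begin{thm}[Yakubovich]\label{main}
Let $G\in C^b_\rr$.

(1) If $T_G\in\Phi_\pm$, then $\inf_\BR|\det G|>0$ and
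$\arg\det G\in\BMO^\pm_\BR$.

(2) If $T_G\in\Phi$, then $\arg\det G\in\BMO_\BR$.
\end{thm}

The proof occupies \S2. In \S3 we recall how the theorem yields the results
of \cite{Y} on mean winding numbers, and \S4 contains two remarks on the
method.

Fredholm criteria are available for many special classes of symbols, see
the books \cite{BS}, \cite{BKS}, \cite{DG}. Theorem~\ref{main} assumes
nothing about the oscillation of $G$ at infinity. Its original proof first
approximates $G$ by a locally H\"older symbol and splits off a unitary
factor by matrix spectral factorization. To show that this factor is
continuous, it uses a theorem on the H\"older regularity of spectral factors
and a localization argument. It then applies the matrix Devinatz--Widom
criterion, which rests on the matrix Nehari theorem. Another proof, outlined
by Spitkovsky and based on $H^\infty+C$, is mentioned in \cite{Y}; we have
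not seen it.

We keep the general plan of \cite{Y}: pass to an operator that is bounded
below, compare its symbol with a bounded analytic matrix function $F$, and
study $\det F$ near the real line. However, all the tools just listed
disappear. We compare $F$ with $G$ itself, through the inequality
$\Re(G^*F)\ge I$, so there is no unitary factor whose continuity has to be
proved. Moreover, $F$ is given by a formula that can be checked in a few
lines.

The existence of $F$ (Lemma~\ref{sect} below) is not a new fact. It follows
from the Devinatz--Widom criterion together with spectral factorization
\cite{BS}, or from the weighted Nehari theorem \cite[\S5.1]{PT}. Criteria
in terms of positive real parts appear in Devinatz and Shinbrot \cite{DS}.
Our formula is modelled on the quotient formulas for solutions of the Nehari
problem, which go back to Adamyan, Arov and Krein \cite{AAK}; compare the
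central solution in \cite[Ch.~IV]{FFGK} and \cite{FHK}. To verify it, we
adapt the wandering subspace argument of Halmos \cite{H}, which was used in
interpolation by Ball and Helton \cite{BH} and for expansive shifts by
Richter \cite{R}. None of these results is assumed below.

\section{Proof of Theorem 1}

We use the following textbook facts about scalar functions, see
\cite[Chapters I--III and VI]{Gar}.

\begin{itemize}
\item[(a)] A function in $H^1(\BD)$ or $H^\infty(\BC_+)$ has nontangential
limits a.e.\ and is their Poisson integral. In particular, it is bounded by
the essential supremum of their modulus.

\item[(b)] If $u\in L^\infty(\BR)$ is real and $u(z)$ is its Poisson
integral, then a harmonic conjugate $\tilde u(z)$ has nontangential limits
a.e., and they form a function $\tilde u\in\BMO_\BR$.
\end{itemize}

Toeplitz operators on $H^2_r(\BD)$ are defined as in \S1 and are denoted by
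$\wh T_G$. Put $\varphi(z)=(z-i)/(z+i)$. The unitary map
$f\mapsto\pi^{-1/2}(z+i)^{-1}f\circ\varphi$ from $H^2_r(\BD)$ onto $H^2_r$
transforms $\wh T_G$ into $T_{G\circ\varphi}$. The inner product of
$L^2_r(\BT)$ is $(f,g)=\int g^*f\,dm$, where $m$ is normalized arc length.

\begin{lem}\label{sect}
Suppose that $G\in L^\infty_\rr(\BT)$ and $\wh T_G$ is bounded below. Then
$\Re(G^*F)\ge I$ a.e.\ on $\BT$ for some $F\in H^\infty_\rr(\BD)$.
\end{lem}

\begin{proof}
Write $T=\wh T_G$. Multiplying $G$ by a positive constant, we may assume that
$\|Tf\|^2\ge2\|f\|^2$ for all $f$. Then
\[
[f,g]=(Tf,Tg)-(f,g)
\]
is an equivalent inner product on $H^2_r(\BD)$. The Fourier coefficients of
$P_+(zGf)$ are those of $P_+(Gf)$ and one more, so $[zf,zf]\ge[f,f]$.

The closed subspace $zH^2_r(\BD)$ has codimension $r$. Take an orthonormal
basis of its orthogonal complement, both in the sense of $[\cdot,\cdot]$.
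Let $Y\in H^2_\rr(\BD)$ have this basis as its columns, and put
$X=P_+(GY)$. We will see that a constant multiple of $XY^{-1}$ is the
desired function.

First we invert $Y$. Each $f\in H^2_r(\BD)$ splits as $f=Ya_0+zf_1$ with
$a_0\in\BC^r$, $f_1\in H^2_r(\BD)$, and
\[
[f,f]=|a_0|^2+[zf_1,zf_1]\ge|a_0|^2+[f_1,f_1].
\]
Splitting $f_1$ in the same way and continuing, we get for every $n$
\[
f=Y\sum_{k<n}a_kz^k+z^nf_n,\qquad \sum_{k<n}|a_k|^2\le[f,f].
\]
Hence $g=\sum a_kz^k$ is in $H^2_r(\BD)$, and $f=Yg$, because the two sides
have the same Taylor coefficients. Taking for $f$ the columns of $I$, we
obtain $V\in H^2_\rr(\BD)$ with $YV=I$.

Next consider the integrable Hermitian matrix function
\[
W=Y^*(G^*X-Y)+X^*(GY-X)
\]
on $\BT$. The columns of $GY-X$ are orthogonal to $H^2_r(\BD)$. So, for
$a,b\in\BC^r$ and $n\ge0$,
\[
\int \bar z^n\,b^*Wa\,dm=(Xa,Gz^nYb)-(Ya,z^nYb)=[Ya,z^nYb].
\]
By the choice of $Y$, this is $b^*a$ for $n=0$ and zero for $n\ge1$. Since
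$W=W^*$, the coefficients with $n<0$ vanish too. Thus $W=I$ a.e.

Put $F=XV\in H^1_\rr(\BD)$. The equality $V^*WV=V^*V$ reads
\begin{equation}\label{id}
2\Re(G^*F)=I+F^*F+V^*V\qquad\text{a.e.\ on }\BT.
\end{equation}
It gives $|Fa|^2\le2|Ga|\,|Fa|$ for $a\in\BC^r$, so $F$ is bounded on $\BT$,
and $F\in H^\infty_\rr(\BD)$ by (a). It also gives $\Re(G^*\cdot2F)\ge I$.
\end{proof}

\begin{lem}\label{arg}
Suppose that $G\in C^b_\rr$, $F\in H^\infty_\rr(\BC_+)$ and $\Re(G^*F)\ge I$
a.e.\ on $\BR$. Then $\inf_\BR|\det G|>0$ and $\arg\det G\in\BMO^+_\BR$.
\end{lem}

\begin{proof}
If $\Re A\ge cI$ with $c>0$, then the eigenvalues of $A$ have real parts at
least $c$, and so $|\det A|\ge c^r$. Hence $|\det G|\,|\det F|\ge1$ a.e.
Both factors are bounded above, so both are bounded away from zero. This
proves the first claim and shows that $u=\log|\det F|\in L^\infty(\BR)$.
Write
\[
\det F=h\,e^{u+i\tilde u}\qquad\text{in }\BC_+.
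\]
Then $h\in H^\infty$ and $|h|=1$ a.e.\ on $\BR$, so that $|h|\le1$ in
$\BC_+$.

For $z=x+iy\in\BC_+$ put $A(z)=G(x)^*F(z)$. With $P_y$ the Poisson kernel,
\[
A(z)=\int_\BR P_y(x-t)\,G(t)^*F(t)\,dt
+\int_\BR P_y(x-t)\big(G(x)-G(t)\big)^*F(t)\,dt.
\]
The first term has real part at least $I$. Since $F$ is bounded and $G$ is
bounded and continuous, the second term tends to zero as $y\to0$, locally
uniformly in $x$. Therefore $\Re A\ge I/2$ on a domain of the form
\[
\Omega=\bigcup_{n\ge1}\{x+iy:\ |x|<n,\ 0<y<y_n\},\qquad y_n>0.
\]
On $\Omega$ we have $|\det A|\ge2^{-r}$ and
\begin{equation}\label{det}
\det A(z)=\overline{\det G(x)}\;h(z)\,e^{u(z)+i\tilde u(z)}.
\end{equation}

In particular, $1/h$ is bounded on $\Omega$. So $1/\overline{h(\bar z)}$ is
bounded and analytic on the mirror image $\Omega'$ of $\Omega$, and its
boundary values on $\BR$ agree a.e.\ with those of $h$. By Morera's theorem
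and dominated convergence, it continues $h$ analytically to the simply
connected domain $\Omega\cup\BR\cup\Omega'$. The continuation has no zeros
and is unimodular on $\BR$. Let $v=\Im\log h$ on this domain. Since
$\log|h|$ vanishes on $\BR$ and is nonpositive above it, the
Cauchy--Riemann equations give
\[
v'(x)=-\partial_y\log|h(x+iy)|\big|_{y=0}\ge0.
\]
Thus $v$ is continuous and nondecreasing on $\BR$.

Finally, let $\omega(z)$ be the sum of the principal arguments of the
eigenvalues of $A(z)$, counted with multiplicity. These eigenvalues lie in
the right half-plane for $z\in\Omega$. So $\omega$ is a continuous argument
of $\det A$ on $\Omega$, and $|\omega|<r\pi/2$. By \eqref{det}, another
continuous argument is $-\arg\det G(x)+v(z)+\tilde u(z)$. As $\Omega$ is
connected, the two differ by a constant, which we absorb into $v$. Letting
$y\to0$, we get
\begin{equation}\label{fin}
|\arg\det G-v-\tilde u|\le r\pi/2\qquad\text{a.e.\ on }\BR.
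\end{equation}
By (b), $\arg\det G-v\in\BMO_\BR$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
(1) Let $T_G\in\Phi_+$. Then $T=\wh T_{G\circ\varphi^{-1}}$ is in $\Phi_+$,
so $\|Tf\|\ge c\|f-Kf\|$, where $c>0$ and $K$ is the orthogonal projection
onto the kernel of $T$. Let $S$ be multiplication by $z$ on $H^2_r(\BD)$.
Since $K$ has finite rank, $\|KS^n\|=\|S^{*n}K\|\to0$. Hence $TS^n$ is
bounded below for some $n$. This is the Toeplitz operator with symbol
$z^n\,(G\circ\varphi^{-1})$.

Apply Lemma~\ref{sect} to this symbol and compose with $\varphi$. We find
that $\varphi^nG$ satisfies the hypotheses of Lemma~\ref{arg}. On $\BR$ we
have $|\varphi|=1$, and $\arg\varphi=\pi+2\arctan x$ is bounded. Therefore
$\inf_\BR|\det G|>0$ and
\[
\arg\det G=\arg\det(\varphi^nG)-nr\arg\varphi\in\BMO^+_\BR.
\]
If $T_G\in\Phi_-$, we apply this to $T_{G^*}=T_G^*\in\Phi_+$ and use
$\det G^*=\overline{\det G}$.

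(2) By (1), $\arg\det G=b_1+v_1=b_2-v_2$, where $b_1,b_2\in\BMO_\BR$ and
$v_1,v_2$ are nondecreasing. The increments of $v_1$ are dominated in modulus
by those of $v_1+v_2=b_2-b_1$. By \eqref{bmo}, $v_1\in\BMO_\BR$, and so
$\arg\det G\in\BMO_\BR$.
\end{proof}

\section{Mean winding numbers}

For completeness, we derive the other two theorems of \cite{Y}, essentially
as is done there. Let $H^1_\BR$ be the space of real $\eta\in L^1(\BR)$ whose
Hilbert transform $\mathcal H\eta$ is integrable, with the norm
$\|\eta\|_{L^1}+\|\mathcal H\eta\|_{L^1}$. Such functions have integral zero.
Let $\Pi$ consist of the compactly supported $\eta\in H^1_\BR$ whose
primitive $N_\eta(x)=\int_{-\infty}^x\eta$ is everywhere nonpositive.

\begin{thm}[\cite{Y}]\label{two}
If $G\in C^b_\rr$ and $T_G\in\Phi_\pm$, then there is a constant $C$ such
that
\[
\pm\int_\BR\eta\,\arg\det G\,dx\ge-C\|\eta\|_{H^1_\BR},\qquad\eta\in\Pi.
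\]
\end{thm}

\begin{dfn}
Fix a nonzero $\eta\in\Pi$ and put
\[
m(t,y)=\frac1t\int_\BR\eta\Big(\frac{x-y}t\Big)\arg\det G(x)\,dx,
\qquad t>0,\ y\in\BR.
\]
The \emph{mean winding numbers} of $\det G$ are
\[
\underline w_\eta(G)=\liminf_{t\to\infty}\,\inf_y m(t,y),\qquad
\overline w_\eta(G)=\limsup_{t\to\infty}\,\sup_y m(t,y).
\]
\end{dfn}

\begin{thm}[\cite{Y}]\label{three}
Let $G\in C^b_\rr$. Then $\underline w_\eta(G)>-\infty$ if $T_G\in\Phi_+$,
and $\overline w_\eta(G)<+\infty$ if $T_G\in\Phi_-$.
\end{thm}

\begin{proof}[Proof of Theorems 2 and 3]
By Theorem~\ref{main}, $\pm\arg\det G=b+v$, where $b\in\BMO_\BR$, $v$ is
nondecreasing, and both are continuous. Integration by parts gives
$\int\eta v\,dx=-\int N_\eta\,dv\ge0$. Fefferman's inequality
\cite[Ch.~VI]{Gar} states that
$|\int\eta b\,dx|\le C_0\|b\|_*\|\eta\|_{H^1_\BR}$ for bounded $b$. It extends
to our $b$ by truncation, which does not increase \eqref{bmo}. This proves
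Theorem~\ref{two}. Theorem~\ref{three} follows, because the function
$t^{-1}\eta((x-y)/t)$ lies in $\Pi$ and has the same norm as $\eta$.
\end{proof}

\section{Some related remarks}

\noindent{\bf Remark 1.}\enspace The proof gives explicit constants. Suppose
that $G\in C^b_\rr$ and $\|T_Gf\|\ge c\|f\|$, where $c>0$, and put
$M=\sqrt2\,\|G\|_\infty/c$. After the normalization made in
Lemma~\ref{sect}, identity \eqref{id} yields $1+|Fa|^2\le2M|Fa|$ for unit
vectors $a$. So the singular values of $F$ on $\BT$ lie between $1/(2M)$ and
$2M$. A positive constant factor in $F$ does not affect $\tilde u$. Hence
\eqref{fin} holds with $\|u\|_\infty\le r\log(2M)$ and with a real analytic
nondecreasing function $v$.

\medskip
\noindent{\bf Remark 2.}\enspace Lemma~\ref{sect} loses no information. If
$F\in H^\infty_\rr(\BD)$ and $\Re(G^*F)\ge I$, then
\[
\|f\|^2\le\Re(Gf,Ff)=\Re(\wh T_Gf,Ff)\le\|F\|_\infty\|\wh T_Gf\|\,\|f\|,
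\]
so $\wh T_G$ is bounded below. The continuity of $G$ is needed only in
Lemma~\ref{arg}, where it carries the inequality from the real line into
$\Omega$.

\end{document}
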